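\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qed}{\hspace*{\fill}$\Box$}

\title{A short proof of Wang's conditions for (negative) Latin square type partial difference sets in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A partial difference set (PDS) has {\it Latin square type} or {\it negative Latin square type} if its parameters are $(n^2,\, r(n-\epsilon),\, \epsilon n+r^2-3\epsilon r,\, r^2-\epsilon r)$ with $\epsilon=1$ or $\epsilon=-1$, respectively. Suppose that the group is abelian and $n=ab$, where $a,b>1$ are coprime and $b$ is odd. Z. Wang divided the range of $r$ into blocks of length $a$, and proved that in each block $r$ is confined to two intervals of length $b\pm1$. The proof rests on S.L. Ma's theorem on sub-partial difference sets. We give a short self-contained proof from a congruence modulo $2$ and Parseval's identity. It also determines which of the two intervals contains $r$. As an application, we find all $r$ for which there is an abelian negative Latin square type PDS in a group of order $9p^{4s}$, where $p\ge5$ is prime.
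\end{abstract}

\section{Introduction}

Let $G$ be an abelian group of order $v$ with identity $e$. A $k$-subset $D$ of $G$ is a $(v,k,\lambda,\mu)$-{\it partial difference set} (PDS) if, for every $x\ne e$, the number of pairs $(g,h)\in D\times D$ with $gh^{-1}=x$ is $\lambda$ when $x\in D$ and $\mu$ when $x\notin D$. It is {\it regular} if it is closed under inversion and does not contain $e$. Regular PDSs are the connection sets of strongly regular Cayley graphs; see Ma's survey \cite{MA94b}.

We consider the parameters $(n^2,\, r(n-\epsilon),\, \epsilon n+r^2-3\epsilon r,\, r^2-\epsilon r)$, with $r$ an integer. They are of {\it Latin square type} for $\epsilon=1$ and of {\it negative Latin square type} for $\epsilon=-1$. For a regular PDS, passing to the complement in $G\setminus\{e\}$ replaces $r$ by $n+\epsilon-r$, so the range of interest is $1\le r\le (n+\epsilon)/2$.

Wang \cite[Theorem 2.2]{Wang} obtained restrictions on $r$ when $n=ab$, with $a,b>1$ coprime and $b$ odd. That proof, the only one we know of, has two parts. The first is a theorem of Ma \cite{MA94a}, by which $D$ meets the subgroup $N$ of order $a^2$ in a PDS whose size is one of two explicit numbers. The second computes and factors the variance of the intersection numbers of $D$ with the other cosets of $N$, in four cases.

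\medskip

In this article one argument replaces both parts. From $D$ and its dual we form two functions $P,Q\colon N\to[-1,1]$ that vanish at $e$. Up to sign, the Fourier transform of each is congruent to the other modulo $2$. This gives $|\widehat P|\ge|Q|$ and $|\widehat Q|\ge|P|$ at every point, and Parseval's identity forces equality. In particular $\widehat P(e)=0$, a linear relation from which the bounds on $r$ are read off. No result on PDSs is quoted in the proof: it uses only orthogonality of characters and basic facts about roots of unity. The conclusion is also sharper, as one of Wang's two intervals is always eliminated. Sections 3 and 4 record two consequences.

\medskip

The ingredients have earlier sources. The dual of a PDS is due to Delsarte \cite{Delsarte}. Lemma \ref{parity} uses the standard Galois argument for multipliers (see \cite{BM}, \cite{MA94b}), and it is a version modulo $2$ of a congruence of Leung, Ma and Schmidt \cite{LMS} that is used for the applications in \cite{Wang}. Playing parity against a sum of squares is in the spirit of McFarland's work on sub-difference sets \cite{McFarland}. The closest earlier result to our key step is Ma's theorem \cite{MA94a}. We know it through its statements in \cite{Wang} and \cite{WangPaley}, and we do not claim that these ingredients are absent from its original proof.

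Throughout, $\beta=\lambda-\mu$, and $\delta$ is the function with value $1$ at $e$ and $0$ elsewhere.

\section{Main result and its proof}

Let $G$ be abelian of order $a^2b^2$, with $\gcd(a,b)=1$ and $b$ odd, and let $\epsilon=\pm1$. Write $G=N\times H$ with $|N|=a^2$ and $|H|=b^2$. Using a decomposition of $G$ into cyclic groups, label its characters as $\chi_x$, $x\in G$, so that $\chi_x(y)=\chi_y(x)$. As $a$ and $b$ are coprime, the $\chi_h$ with $h\in H$ are the characters trivial on $N$, and the $\chi_x$ with $x\in N$ restrict to the distinct characters of $N$. We use one Fourier transform on $G$ and one on $N$:
$$f^*(x)=\frac{1}{\epsilon ab}\sum_{y\in G}f(y)\chi_x(y)\quad(x\in G),\qquad
\widehat f(x)=\frac1a\sum_{y\in N}f(y)\chi_x(y)\quad(x\in N).$$
The second depends only on the restriction of $f$ to $N$. Orthogonality of characters gives the inversion formula $f^{**}(x)=f(x^{-1})$ and Parseval's identity $\sum_N|\widehat f\,|^2=\sum_N|f|^2$. Since $\sum_{h\in H}\chi_h$ equals $b^2$ on $N$ and $0$ elsewhere, we also have
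\begin{equation}\label{coset}
\epsilon b\,\widehat f(x)=\sum_{h\in H}f^*(xh)\qquad(x\in N).
\end{equation}

\begin{lemma}\label{parity}
If $f$ and $f^*$ are integer valued, then for every $x\in N$ the number $\widehat f(x)$ is an integer and $\widehat f(x)\equiv f^*(x)\pmod 2$.
\end{lemma}

{\bf Proof:} By (\ref{coset}), $b\widehat f(x)$ is an integer. So $a\widehat f(x)$ is a rational algebraic integer, hence an integer too. As $\gcd(a,b)=1$, we get $\widehat f(x)\in\mathbb Z$.

Choose $j$ with $j\equiv1\pmod{a^2}$ and $j\equiv-1\pmod{b^2}$, and let $\zeta$ be a primitive $|G|$-th root of unity. For $h\in H$, the automorphism $\zeta\mapsto\zeta^j$ of $\mathbb Q(\zeta)$ sends the integer $f^*(xh)$ to $f^*((xh)^j)=f^*(xh^{-1})$, so these two numbers are equal. Since $|H|$ is odd, the terms of (\ref{coset}) with $h\ne e$ fall into equal pairs. Now reduce (\ref{coset}) modulo $2$. \qed

\medskip

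We state Wang's theorem for both values of $\epsilon$ at once, and in sharpened form.

\begin{theorem}\label{Main}
Let $a>1$ and $b\ge3$ be coprime integers with $b$ odd, and let $\epsilon=\pm1$. Suppose that an abelian group $G$ contains an $(a^2b^2,\, r(ab-\epsilon),\, \epsilon ab+r^2-3\epsilon r,\, r^2-\epsilon r)$-PDS $D$. Let $t$ be the integer with
$$t\le\frac{\epsilon ab-2\epsilon r+a}{2a}<t+1,$$
and put
$$u=\frac{\epsilon b+1}{2}-t,\qquad
A=\frac{(a+1)b(b+\epsilon-2\epsilon t)}{2(b+\epsilon)},\qquad
B=\frac{(a-1)b(b-\epsilon-2\epsilon t)}{2(b-\epsilon)}.$$
\begin{itemize}
\item[{\rm (i)}] If $u$ is even, then $A-(b-\epsilon)\le r\le A$.
\item[{\rm (ii)}] If $u$ is odd, then $B\le r\le B+(b+\epsilon)$.
\end{itemize}
\end{theorem}

The statement of \cite[Theorem 2.2]{Wang} is that $r$ lies in at least one of these two intervals. Observe that the definition of $t$ amounts to $u=\lceil\epsilon r/a\rceil$.

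\medskip

{\bf Proof of Theorem \ref{Main}:} Put $\rho=\epsilon r$, so that
$$k=\rho(\epsilon ab-1),\qquad \mu=\rho(\rho-1),\qquad \beta=\epsilon ab-2\rho.$$
If $\beta=0$, then $r=ab/2$, $t=0$ and $A-r=r-B=b/2$, so $r$ lies in both intervals. Assume that $\beta\ne0$. Then $D$ is closed under inversion, because $x$ and $x^{-1}$ have equally many representations $gh^{-1}$. Counting all representations gives $k(k-1)=\mu(v-1)+\beta\,|D\setminus\{e\}|$, while the parameters satisfy $k(k-1)=\mu(v-1)+\beta k$. Hence $e\notin D$.

\medskip

{\it Step 1: The dual.} Let $f=1_D+\rho\delta$, where $1_D$ is the indicator function of $D$. Then $f^{**}=f$. For $x\ne e$, the definition of a PDS shows that $z=\sum_{d\in D}\chi_x(d)$ satisfies $z^2=\beta z+k-\mu$, that is, $(z+\rho)(z+\rho-\epsilon ab)=0$. Also $k+\rho=\epsilon ab\rho$. Therefore
\begin{equation}\label{dual}
f(e)=f^*(e)=\rho,\qquad f(x),\,f^*(x)\in\{0,1\}\quad\mbox{for }x\ne e.
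\end{equation}

{\it Step 2: A congruence.} Write $\{u-1,u\}=\{c,c+\sigma\}$ with $c$ even and $\sigma=\pm1$, and put
$$\tau=\frac{\rho-ac}{1+\sigma a},\qquad\mbox{so that}\qquad \rho-\tau=a(c+\sigma\tau).$$
Since $u=\lceil\rho/a\rceil$, the numerator $\rho-ac$ lies in $[1,a]$ if $\sigma=1$, and in $[1-a,0]$ if $\sigma=-1$. Thus $0\le\tau\le1$. Define functions on $N$ by
$$P=f-\tau-(\rho-\tau)\delta,\qquad Q=f^*-\tau-(\rho-\tau)\delta.$$
By (\ref{dual}), both vanish at $e$ and take values in $[-1,1]$. From $\widehat 1=a\delta$ and $\widehat\delta=1/a$ we get $\widehat P=\widehat f-a\tau\delta-(c+\sigma\tau)$, and so
\begin{equation}\label{key}
\widehat P-\sigma Q=(\widehat f-\sigma f^*)-c+\sigma ac\,\delta .
\end{equation}
By Lemma \ref{parity}, and because $c$ is even, every value of the right side is an even integer.

\medskip

{\it Step 3: Parseval's identity.} Adding an even integer to a number in $[-1,1]$ cannot decrease its absolute value. Hence $|\widehat P|\ge|Q|$ at every point of $N$. Exchanging $f$ and $f^*$, as we may because $f^{**}=f$, gives $|\widehat Q|\ge|P|$. Therefore
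$$\sum_N|Q|^2\le\sum_N|\widehat P|^2=\sum_N|P|^2\le\sum_N|\widehat Q|^2=\sum_N|Q|^2 .$$
Equality must hold term by term, so $\widehat P(e)=Q(e)=0$. Evaluating (\ref{key}) at $e$ now gives $\widehat f(e)=c+\sigma(\rho-ac)$, and then (\ref{coset}) gives
\begin{equation}\label{count}
\sum_{h\in H\setminus\{e\}}f^*(h)=\epsilon b\big(c+\sigma(\rho-ac)\big)-\rho .
\end{equation}
If $u$ is even, then $(c,\sigma)=(u,-1)$, and the right side of (\ref{count}) is
$$\epsilon b(a+1)u-(b+\epsilon)r=(b+\epsilon)(A-r).$$
If $u$ is odd, then $(c,\sigma)=(u-1,1)$, and it is
$$(b-\epsilon)r-\epsilon b(a-1)(u-1)=(b-\epsilon)(r-B).$$
By (\ref{dual}), the left side of (\ref{count}) lies between $0$ and $b^2-1=(b+\epsilon)(b-\epsilon)$. This proves (i) and (ii). \qed

\medskip

{\bf Note:} The equation $\widehat P(e)=0$ says that $|D\cap N|=\tau(a^2-1)$, which selects one of the two values allowed by Ma's theorem. By the symmetry between $f$ and $f^*$, the number in (\ref{count}) equals $|D\cap H|$. So for $\beta\ne0$ the bounds on $r$ express the fact that $0\le|D\cap H|\le b^2-1$.

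\section{Application to Latin square type PDSs}

For $1\le r\le a$, Wang \cite[Corollary 3.1]{Wang} showed that either $r\le b+1$ or $r$ lies in a short interval ending at $(a+1)b/(b+1)$. The second alternative can be dropped.

\begin{corollary}\label{Latin}
In the setting of Theorem \ref{Main}, if $\epsilon=1$ and $1\le r\le a$, then $r\le b+1$.
\end{corollary}

{\bf Proof:} Here $u=1$, $t=(b-1)/2$ and $B=0$. Apply part (ii). \qed

\medskip

Abelian Latin square type PDSs are known to exist for $1\le r\le q+1$, where $q$ is the least of the prime powers in the factorization of $n$ \cite{MA94b}. So Corollary \ref{Latin} is best possible when $b=q$.

\section{Applications to negative Latin square type PDSs}

For $\epsilon=-1$, the parity rule excludes all positive $r$ below $a$.

\begin{corollary}\label{negative}
In the setting of Theorem \ref{Main}, let $\epsilon=-1$ and $r\ge1$. Then $r\ge a$. If moreover $b=3$, then $r\ge(3a-3)/2$.
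\end{corollary}

{\bf Proof:} If $1\le r<a$, then $u=0$, $t=(1-b)/2$ and $A=0$, so part (i) gives $r\le0$, a contradiction. For the second claim we may therefore assume that $a\le r<2a$. With $b=3$ we then have $u=-1$ and $t=0$, and part (ii) gives $r\ge B=(3a-3)/2$. \qed

\medskip

Polhill \cite[Theorems 3.1 and 3.2]{Polhill} constructed negative Latin square type PDSs in $\mathbb Z_3^2\times\mathbb Z_p^{4s}$ with $r=(3p^{2s}-1)/2$ and with $r=(3p^{2s}-3)/2$, for every odd prime $p$ and every $s\ge1$. Together with Corollary \ref{negative} for $a=p^{2s}$ and $b=3$, this proves the following.

\begin{theorem}\label{summary}
Let $p\ge5$ be a prime, let $s\ge1$, and let $1\le r\le(3p^{2s}-1)/2$. Some abelian group contains a $(9p^{4s},\, r(3p^{2s}+1),\, -3p^{2s}+r^2+3r,\, r^2+r)$-PDS if and only if
$$r=\frac{3p^{2s}-3}{2}\qquad\mbox{or}\qquad r=\frac{3p^{2s}-1}{2}.$$
\end{theorem}

The open problem at the end of \cite{Wang} asks whether $r=(3p^{2s}+1)/4$ can occur when $p\equiv1\pmod4$ and $s$ is odd. By Theorem \ref{summary} it cannot. For those particular $p$ and $s$, this answer can also be extracted from a supplementary congruence in Ma's theorem, recorded in \cite[Theorem 2.1]{WangPaley}, by applying it to the subgroup of order $9$.

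\end{document}
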